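\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{{\rm G}}
\newcommand{\U}{{\rm U}}
\newcommand{\ie}{{\rm i}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Lat}{\operatorname{Lat}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
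\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Ag}{{\mathfrak A}}
\newcommand{\hg}{{\mathfrak h}}
\newcommand{\nng}{{\mathfrak n}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\qg}{{\mathfrak q}}
\newcommand{\sg}{{\mathfrak s}}
\newcommand{\tg}{{\mathfrak t}}
\newcommand{\ug}{{\mathfrak u}}
\newcommand{\vg}{{\mathfrak v}}

\begin{document}

\title[Complex homogeneous spaces of unitary groups]
{Complex homogeneous spaces of unitary groups of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach-Lie group; $C^*$-algebra; invariant complex structure; flag manifold;
conditional expectation; Iwasawa decomposition; nest algebra}
\subjclass[2020]{Primary 46L05; Secondary 22E65; 32M10; 46L10; 47L35; 58B12}

\begin{abstract}
The invariant complex structures on homogeneous spaces of the unitary group of an
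arbitrary unital $C^*$-algebra $A$ are classified. As in the theorem of Wang and Tits for
compact groups, each of them is given by a finite flag and a complex structure on an
abelian fiber. In particular we determine when the spaces $\U_A/\U_B$ defined by conditional
expectations are complex manifolds, a problem raised by Belti\c t\u a and Gal\'e.
For $A$ simple and infinite-dimensional this happens exactly when $B$ is the commutant in $A$ of
finitely many mutually orthogonal projections. The main step is a structure theorem for
Lie algebras of operators: a weak$^*$ closed real Lie subalgebra of a von Neumann algebra whose
real parts exhaust the self-adjoint elements lies between the algebra of a finite nest and
its commutator space. It also follows that the unitary group of an infinite-dimensional
Hilbert space has no left invariant complex structure, and that its Lie algebra has no
closed complementary Lie subalgebra in $\Bc(\Hc)$.
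\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Borel-Weil theorem realizes the irreducible representations of a compact connected Lie group
on spaces of holomorphic sections over flag manifolds. A companion theorem of Wang \cite{Wa54}
and Tits \cite{Ti62} shows that there is little choice of base space: every complex
manifold on which such a group acts transitively by biholomorphic maps is a torus bundle over a flag
manifold. The extreme case is Samelson's left invariant complex structure on a compact group of
even dimension \cite{Sa53}. These results depend on compactness and on root decompositions,
and neither is available for the unitary group $\U_A$ of a $C^*$-algebra~$A$.

A geometric representation theory for $\U_A$ was begun by Belti\c t\u a and Ratiu \cite{BR07}
and extended to Stinespring representations by Belti\c t\u a and Gal\'e \cite{BG08}.
Its base spaces are the manifolds $\U_A/\U_B$, where $B$ is the range of a conditional expectation
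on $A$. Complex structures on these manifolds were found in special situations, where $B$ is the
commutant of a finite family of projections. The introduction of \cite{BG08} points out
that it is not known in general whether $\U_A/\U_B$ and the vector bundles over it are holomorphic,
and that paper works on the complexification $\G_A/\G_B$ for this reason.
Later work on holomorphic induction, such as \cite{MNS10} and \cite{Ne10}, takes a parabolic
subalgebra or a complex structure as part of the data.

We prove the analogue of the Wang-Tits theorem for all unital $C^*$-algebras and use it to
settle this question. By \cite{Be05}, an invariant complex structure on a homogeneous space of $\U_A$
is encoded by a closed complex Lie subalgebra $\pg$ of $A$ with $\pg+\pg^*=A$.
We classify, more generally, the closed \emph{real} Lie subalgebras $\sg$ of $A$ such that
\begin{equation}\label{basic}
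\sg+\ug_A=A,
\end{equation}
where $\ug_A$ is the Lie algebra of $\U_A$. These are the Lie algebras that act infinitesimally
transitively on the symmetric space $\G_A/\U_A$. The result is that
$$
[\qg,\qg]\subseteq\sg\subseteq\qg,
$$
where $\qg$ is an associative subalgebra of $A$ whose bidual consists of the block upper triangular
elements for a \emph{finite} flag of projections in $A^{**}$.
Nothing is assumed about separability, nuclearity, traces or invariant metrics.

In finite dimensions, \eqref{basic} belongs to the theory of cocompact subgroups of semisimple groups;
see \cite{GW72} and \cite{Wi90}. In infinite dimensions, Belti\c t\u a \cite{Be09} showed that
\eqref{basic} fails for the upper triangular operators on $\ell^2$.
The other related results that we know concern associative algebras.
Hoffman and Wermer \cite{HW62} proved that $C(X)$ is the only uniform algebra on $X$
satisfying \eqref{basic}. For the weaker properties of logmodularity and factorization,
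Bhat and Kumar \cite{BK21} described the lattices of invariant projections, and
Jia and Ji \cite{JJ26} proved that weakly closed unital subalgebras of $\Bc(\Hc)$ with factorization are
nest algebras. The closest result is a recent theorem of Ji \cite{Ji26}:
a subdiagonal algebra $\Ag$ in a von Neumann algebra $M$ satisfies $\Ag+\Ag^*=M$ exactly when it is the algebra
of a finite nest. A subdiagonal algebra is associative and comes with a faithful normal expectation
which is multiplicative on it. In our problem only the Lie bracket is given, and the invariant
projections, the associative structure and the diagonal all have to be produced.

\textbf{Outline of the paper.}
Section~\ref{sect2} contains the first consequences of \eqref{basic}. The most important one is that
every algebra similar to $\sg$ is unitarily equivalent to it, so that
estimates survive degenerations along unbounded similarities.
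In Section~\ref{sect3} we combine this with the logarithmic growth of triangular truncation
to bound the length of nilpotent chains of functionals annihilating $\sg$.
In Section~\ref{sect4} the degenerations are made to converge in a larger von Neumann algebra,
which is obtained from a Stinespring dilation. Section~\ref{sect5} is the core of the paper.
It proves a theorem of Burnside type: if $\sg$ is weak$^*$ closed in a von Neumann algebra and its
invariant projections are central, then it contains all commutators.
The geometric conclusions are drawn in Sections \ref{sect6} and~\ref{sect7}.

The main results are the following:
\begin{enumerate}
\item[-] the classification of the Lie algebras satisfying \eqref{basic}, in von Neumann algebras
(Theorem~\ref{mainW}) and in $C^*$-algebras (Theorem~\ref{mainC});
\item[-] the classification of the invariant complex structures on all homogeneous spaces of $\U_A$
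(Theorem~\ref{wang});
\item[-] the solution of the holomorphy problem of \cite{BG08}, both for the manifolds $\U_A/\U_B$
(Theorem~\ref{expect}, Corollary~\ref{simple}) and for the sections that realize Stinespring
representations (Theorem~\ref{sections});
\item[-] the nonexistence of left invariant complex structures on $\U_A$, and of Iwasawa
decompositions of the Lie algebra $A$, unless $A$ is subhomogeneous (Corollary~\ref{samelson}).
\end{enumerate}

\section{Flags and transitive Lie algebras}\label{sect2}

\begin{notation}
For a unital $C^*$-algebra $A$ we write $\G_A$ for the invertible group, $A_\sa$ for the
self-adjoint part, and $\Re x=(x+x^*)/2$. For a complex subspace $X$ of $A$ we put
$X^*=\{x^*\mid x\in X\}$, and $[X,X]$ is the linear span of the commutators of elements of~$X$.

Let $M$ be a von Neumann algebra with center $\Zc(M)$ and predual $M_*$.
We put $e^\perp=\1-e$ for a projection $e$, and
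$$
(a\varphi b)(x)=\varphi(bxa),\qquad \varphi^*(x)=\overline{\varphi(x^*)}\qquad(\varphi\in M_*;\ a,b,x\in M).
$$
The central support of an element $\theta$ of $M$ or $M_*$ is denoted by $c(\theta)$.
The right support $r(\varphi)$ of $\varphi\in M_*$ is the projection such that
$\varphi b=0$ if and only if $r(\varphi)b=0$. By polar decomposition it is equivalent to the left support.
A \emph{trace} is a functional, not necessarily positive, which vanishes on $[M,M]$.
We use the comparison theory of projections and the type decomposition freely; see \cite{Ta79}.

A \emph{flag of length $n$} in $M$ is a sequence $F$ of projections
$0=F_0\le F_1\le\dots\le F_n=\1$. Its \emph{blocks} $e_j=F_j-F_{j-1}$ may be zero. We set
$$
L_F=\sum_j e_jMe_j,\qquad R_F=\sum_{i<j}e_iMe_j,\qquad Q_F=L_F\oplus R_F .
$$
The center of $L_F$ is $\sum_j\Zc(M)e_j$.
\end{notation}

\begin{definition}
A closed real Lie subalgebra $\sg$ of $A$ is \emph{transitive} if $\sg+\ug_A=A$, that is, if $\Re\sg=A_\sa$.
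By the open mapping theorem there is then $C\ge1$ such that every $h\in A_\sa$ equals $\Re x$ for some
$x\in\sg$ with $\|x\|\le C\|h\|$. In this case $\sg$ is called \emph{$C$-transitive}.
We denote by $\G(\sg)$ the group generated by $\exp\sg$, and by $\overline\G(\sg)$ its closure in $\G_A$.
Both groups normalize~$\sg$.
\end{definition}

\begin{lemma}\label{factor}
If $\sg$ is $C$-transitive, then $\G_A=\overline\G(\sg)\,\U_A=\U_A\,\overline\G(\sg)$.
Hence $g\sg g^{-1}$ is $C$-transitive for every $g\in\G_A$.
\end{lemma}

\begin{proof}
We use successive approximation. Given $h\in A_\sa$, take $x\in\sg$ with $x+x^*=h$ and $\|x\|\le C\|h\|$. Then
$\exp(-x)(\1+h)\exp(-x^*)=\1+h'$ with $\|h'\|=O(\|h\|^2)$, so $\|h'\|\le\|h\|/2$ if $h$ is small.
By iteration we get a summable sequence $(x_j)$ in $\sg$ such that
$k=\lim_j\exp(x_0)\cdots\exp(x_j)\in\overline\G(\sg)$ satisfies $kk^*=\1+h$.

Thus the orbit $\{kk^*\mid k\in\overline\G(\sg)\}$ contains a neighborhood of $\1$ in the cone of
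positive invertible elements, and so it is open in that cone. It is also closed there. Indeed, if $k_jk_j^*\to a$, then
$(k_j^{-1})$ is bounded and $k_j^{-1}a(k_j^{-1})^*\to\1$. Hence the orbit is the whole cone.
Now $gg^*=kk^*$ means that $k^{-1}g$ is unitary. This gives the first factorization, and the second
follows by taking inverses. Finally, $g=uk$ implies $g\sg g^{-1}=u\sg u^*$.
\end{proof}

The next lemma is a form of an argument familiar from uniform algebras; compare \cite{HW62}.

\begin{lemma}\label{runge}
Let $P_1,\dots,P_m$ be the projections of a topological direct sum decomposition of a complex Banach space,
and let $\lambda_1,\dots,\lambda_m$ be distinct real numbers. Let $K$ be a bounded operator which commutes
with each $P_j$ and has spectrum in $\ie\R$. If a closed real subspace is invariant under
$T=K+\sum_j\lambda_jP_j$, then it is invariant under each~$P_j$.
\end{lemma}

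\begin{proof}
The spectrum of $T$ on the range of $P_j$ lies in the segment $\lambda_j+\ie[-\|K\|,\|K\|]$.
By Runge's theorem there are polynomials $p_l$ that tend uniformly to $1$ near the $j$-th segment and to $0$ near the
others. The polynomials $q_l(\zeta)=\frac12\bigl(p_l(\zeta)+\overline{p_l(\bar\zeta)}\bigr)$ do the same
and have real coefficients, and $q_l(T)\to P_j$ in norm.
\end{proof}

\begin{definition}
A \emph{$C$-pair} $(M,\sg)$ consists of a von Neumann algebra $M$ and a weak$^*$ closed $C$-transitive
Lie subalgebra $\sg$. We denote by $\Alg\sg$ the weak$^*$ closed unital complex associative algebra generated by $\sg$,
and by $\Lat\sg$ the set of projections $e\in M$ with $e^\perp\sg e=\{0\}$.
This is a complete lattice containing the central projections. We also put
$$
\sg_\perp=\{\varphi\in M_*\mid \Re\varphi(x)=0\text{ for all }x\in\sg\}.
$$
\end{definition}

By the bipolar theorem, $\sg$ consists of the $x$ with $\Re\varphi(x)=0$ for all $\varphi\in\sg_\perp$.
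The real space $\sg_\perp$ is invariant under $\varphi\mapsto[x,\varphi]=x\varphi-\varphi x$ for $x\in\sg$,
and under $\varphi\mapsto k\varphi k^{-1}$ for $k\in\G(\sg)$.

\begin{lemma}\label{invariant}
Let $(M,\sg)$ be a $C$-pair and $F$ a flag in $\Lat\sg$.
\begin{itemize}
\item[(i)] If $e\in\Lat\sg$, then $e\in\Alg\sg$ and $eMe^\perp\subseteq\sg$.
\item[(ii)] We have $\sg=(\sg\cap L_F)\oplus R_F$, and $(L_F,\sg\cap L_F)$ is a $C$-pair.
\item[(iii)] If $z\in\Zc(M)$ is a projection and $[L_Fz,L_Fz]\subseteq\sg$, then
$[Q_Fz,Q_Fz]\subseteq\sg$ and $Q_Fz\subseteq\Alg\sg$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $x=e+k\in\sg$ with $k^*=-k$. Since $e^\perp ke=0$, the element $k$ commutes with $e$.
Lemma~\ref{runge}, applied to left multiplication by $x$, gives $e\in\Alg\sg$.
Applied to $\ad x=\ad e+\ad k$, it gives $e\sg e^\perp\subseteq\sg$.
For $m\in eMe^\perp$ choose $y\in\sg$ with $y+y^*=m+m^*$. Then $m=eye^\perp\in\sg$.

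(ii) By (i), $R_F\subseteq\sg\subseteq Q_F$. If $x\in\sg$ and $\Re x\in L_F$, then $x\in Q_F\cap Q_F^*=L_F$.

(iii) The first inclusion follows from $R_F\subseteq\sg$. By (i), $\Alg\sg$ contains $R_F$ and $\Zc(L_F)$,
and it contains $[L_Fz,L_Fz]$ by assumption. The center and the commutators of a von Neumann algebra span a dense
subspace, by Dixmier's approximation theorem. So $L_Fz\subseteq\Alg\sg$.
\end{proof}

\begin{lemma}\label{annih}
Let $(M,\sg)$ be a $C$-pair.
\begin{itemize}
\item[(i)] If $\varphi\in\sg_\perp$, $g\in\G_M$ and $\psi=g\varphi g^{-1}$, then
\begin{equation}\label{ineq}
\|\psi+\psi^*\|\le C\|\psi-\psi^*\|.
\end{equation}
In particular $\sg_\perp$ contains no nonzero Hermitian functional.
\item[(ii)] For every projection $e\in M$, the space $W=\sg_\perp\cap eM_*e^\perp$ is invariant under
multiplication by $\Zc(M)_\sa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{factor} we may assume $g=\1$. Write $\varphi=\varphi_1+\ie\varphi_2$ with $\varphi_1,\varphi_2$
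Hermitian. For $h\in M_\sa$ there is $h'\in M_\sa$ with $h+\ie h'\in\sg$ and $\|h'\|\le C\|h\|$.
Then $\varphi_1(h)=\varphi_2(h')$, whence $\|\varphi_1\|\le C\|\varphi_2\|$.

(ii) Let $z$ be a central projection and put $g_\varepsilon=e+\varepsilon e^\perp$ for $\varepsilon>0$.
By Lemma~\ref{factor} there are $y_\varepsilon\in M$ with $\Re y_\varepsilon=ze$, $\|y_\varepsilon\|\le C$ and
$g_\varepsilon y_\varepsilon g_\varepsilon^{-1}\in\sg$. For $\varphi\in W$, the space $\sg_\perp$ contains
$$
[g_\varepsilon y_\varepsilon g_\varepsilon^{-1},\varphi]
=(ey_\varepsilon e)\varphi-\varphi(e^\perp y_\varepsilon e^\perp)+\varepsilon[e^\perp y_\varepsilon e,\varphi].
$$
Let $y$ be a weak$^*$ cluster point of $(y_\varepsilon)$ as $\varepsilon\to0$. Then
$eye+e^\perp ye^\perp=ze+k$, where $k$ is skew-adjoint and commutes with $e$.
Since $\sg_\perp$ is weakly closed, $z\varphi+[k,\varphi]\in W$ for all $\varphi\in W$.
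Lemma~\ref{runge} gives $zW\subseteq W$, and the spectral theorem completes the proof.
\end{proof}

\section{Nilpotent chains of normal functionals}\label{sect3}

From now on $\nu(C)=\exp(1+\pi C)$.

\begin{proposition}\label{chain}
Let $(M,\sg)$ be a $C$-pair, let $a_1,\dots,a_n$ be mutually orthogonal projections in $M$, and let
$\varphi_j\in\sg_\perp\cap a_jM_*a_{j+1}$ for $1\le j<n$. Put $f_1=a_1$ and $f_{j+1}=r(f_j\varphi_j)$.
If $f_n\ne0$, then $n\le\nu(C)$.
\end{proposition}

\begin{proof}
Let $\Kc$ be the set of $\varphi\in M_*$ such that every $\psi=g\varphi g^{-1}$, $g\in\G_M$, satisfies \eqref{ineq}.
This set is norm closed and invariant under similarities, and it contains $\sum_j\varphi_j$.
The proof has three stages.

$1^\circ$ Note that $f_j\le a_j$ and $f_j\varphi_j(a_{j+1}-f_{j+1})=0$. Let $g_\varepsilon$ be equal to
$\varepsilon^{n+1-j}$ on $a_j-f_j$ for $1\le j\le n$, and to $1$ on the complement of the sum of these projections. Then
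$g_\varepsilon\varphi_jg_\varepsilon^{-1}\to f_j\varphi_j$ as $\varepsilon\to0$.
Hence $\sum_j\psi_j\in\Kc$, where $\psi_j=f_j\varphi_j\in f_jM_*f_{j+1}$ and $r(\psi_j)=f_{j+1}$.

$2^\circ$ The projection $f_{j+1}$ is equivalent to the left support of $\psi_j$, which lies under $f_j$.
So there are partial isometries $w_j$ with $w_j^*w_j=f_n$ and $w_jw_j^*\le f_j$.
Fix a normal state $\rho$ with support under $f_n$, and put
$$
\rho_X=\sum_{i,j}X_{ij}\,w_i\rho w_j^*\qquad(X\in M_n(\C)).
$$
The map $X\mapsto\rho_X$ is isometric for the trace norm and preserves adjoints.
It carries similar matrices to similar functionals.
We claim that $\rho_J\in\Kc$, where $J$ is the nilpotent Jordan block of size $n$.

Fix $\delta>0$. We choose invertible elements $g_j$ of $f_jMf_j$ by descending induction, starting with $g_n=f_n$,
so that
$$
\|g_j\psi_jg_{j+1}^{-1}-w_j\rho w_{j+1}^*\|<\delta .
$$
Once $g_{j+1}$ is chosen, $\chi=\psi_jg_{j+1}^{-1}$ still has right support $f_{j+1}$.
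By the Hahn-Banach theorem $M\chi$ is norm dense in $M_*f_{j+1}$, so $f_jMf_j\chi$ is norm dense in $f_jM_*f_{j+1}$.
The map $x\mapsto x\chi$ is continuous from the $\sigma$-strong topology to the norm topology.
By a theorem of Dixmier and Mar\'echal \cite{DM71}, the invertible elements of any von Neumann algebra are
strongly dense in it. Passing to an infinite multiple of the representation shows that they are $\sigma$-strongly dense.
So $g_j$ exists. Conjugating $\sum_j\psi_j$ by $\sum_jg_j+(\sum_jf_j)^\perp$ and letting $\delta\to0$ proves the claim.

$3^\circ$ Every nilpotent $n\times n$ matrix $X$ is a limit of matrices similar to $J$. Therefore
$\|X+X^*\|_1\le C\|X-X^*\|_1$ for all such $X$. We finish with the classical estimate for triangular truncation;
compare \cite[Example~4.1]{Da88}. Let $X_{jk}=\ie$ for $j<k$ and $X_{jk}=0$ otherwise. Then $\|X-X^*\|_1=2(n-1)$.
The matrix with zero diagonal and off-diagonal entries $1/(k-j)$ has norm at most $\pi$, by Hilbert's inequality.
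Pairing it with $X+X^*$ gives
$$
\pi\|X+X^*\|_1\ge\sum_{j\ne k}\frac1{|j-k|}\ge 2n(\log n-1).
$$
Hence $\log n\le1+\pi C$.
\end{proof}

\begin{definition}
Let $(M,\sg)$ be a $C$-pair, $z$ a nonzero central projection, and $F$ a flag in $\Lat\sg$.
We call $F$ \emph{strict over $z$} if $c(e_j)\ge z$ for all its blocks $e_j$. We call $F$ \emph{maximal over $z$} if
$$
z\,c(e-F_{j-1})\,c(F_j-e)=0\quad\text{whenever } e\in\Lat\sg\text{ and }F_{j-1}\le e\le F_j .
$$
\end{definition}

\begin{corollary}\label{flags}
In this setting, let $n$ be the length of $F$.
\begin{itemize}
\item[(i)] If $F$ is strict over $z$, then $n\le\nu(C)$.
\item[(ii)] If $F$ is strict but not maximal over $z$, then some flag of length $n+1$ in $\Lat\sg$ is strict over a
nonzero central subprojection of $z$.
\item[(iii)] If $F$ is maximal over $z$, then every projection $p\in L_Fz$ invariant under $\sg\cap L_F$ is central in $L_F$.
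\item[(iv)] There is a flag in $\Lat\sg$ of length at most $\nu(C)$ which is maximal over $\1$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) There are nonzero partial isometries $w_j$ with a common initial projection and with $w_jw_j^*\le e_j$.
Take a normal state $\rho$ supported under that initial projection. The functionals $w_j\rho w_{j+1}^*$ vanish on
$Q_F\supseteq\sg$, and Proposition~\ref{chain} applies to them.

(ii) Insert into $F$ a projection $e$ which violates maximality.

(iii) By Lemma~\ref{invariant}(ii), $F_{j-1}+pe_j\in\Lat\sg$. So $c(pe_j)c(e_j-pe_j)=0$, that is, $pe_j=c(pe_j)e_j$.

(iv) Start from the flag of length one and use (i) and (ii). This shows that every nonzero central projection dominates one over which
some flag of length at most $\nu(C)$ is maximal. So we obtain central projections $z_\alpha$ with sum $\1$ and flags $F^\alpha$
maximal over $z_\alpha$. We make the lengths equal by repeating the last term, and put $F_j=\sum_\alpha z_\alpha F_j^\alpha$.
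\end{proof}

\section{Enlargements}\label{sect4}

We now adjoin to a $C$-pair the limits of certain divergent similarities. The construction is a variant of the
ultrapower of Groh and Raynaud; see \cite{Ra02}. The use of bounded sequences in problems about real parts goes back
to Bernard \cite{Ber72}. Fix a free ultrafilter $\omega$ on the positive integers.

\begin{definition}
An \emph{enlargement} of a $C$-pair $(M,\sg)$ consists of a von Neumann algebra $N$, a unital $*$-homomorphism
$\sigma\colon\ell^\infty(M)\to N$ with weak$^*$ dense range, and a normal unital completely positive map
$\Lambda\colon N\to M$ which is faithful on $\Zc(N)$ and satisfies
$$
\Lambda(\sigma((x_m)))=\text{weak$^*$-}\lim_{m\to\omega}x_m .
$$
We denote by $\tg$ the weak$^*$ closure of $\sigma(\ell^\infty(\sg))$, and refer to $(N,\tg)$ as the enlargement.
We identify $M$ with the image of the constant sequences. This embedding of $M$ in $N$ need not be normal.
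\end{definition}

\begin{lemma}\label{enlarge}
Every $C$-pair $(M,\sg)$ has an enlargement, and every enlargement $(N,\tg)$ has the following properties.
\begin{itemize}
\item[(a)] It is a $C$-pair, and $\sg\subseteq\tg$, $\Lat\sg\subseteq\Lat\tg$, $\Zc(M)\subseteq\Zc(N)$.
\item[(b)] The map $\Lambda$ is a conditional expectation, and $\Lambda(\Zc(N))\subseteq\Zc(M)$, $\Lambda(\tg)\subseteq\sg$,
$\Lambda(\Alg\tg)\subseteq\Alg\sg$.
\item[(c)] A projection of $M$ has the same central support in $M$ and in $N$. If it is abelian in $M$, it is abelian in $N$.
\item[(d)] For orthogonal projections $a,b\in M$ there is a unitary $u\in N$ such that $v=au$ and $w=u^*b$ satisfy
$$
v\tg w\subseteq\tg,\qquad w\tg v\subseteq\tg,\qquad v\tg_\perp w\subseteq\tg_\perp,\qquad w\tg_\perp v\subseteq\tg_\perp .
$$
We say that $(v,w)$ is \emph{attached} to $(a,b)$.
\item[(e)] Let $F$ be a flag in $\Lat\sg$, and let $L\subseteq M$ and $\widetilde L\subseteq N$ be its block diagonal algebras.
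Then $(\widetilde L,\tg\cap\widetilde L)$ is an enlargement of $(L,\sg\cap L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ act on $\Hc$. The weak$^*$ limit along $\omega$ is a unital completely positive map $\ell^\infty(M)\to\Bc(\Hc)$.
Write its minimal Stinespring dilation as $V^*\sigma(\cdot)V$, and put $N=\sigma(\ell^\infty(M))''$ and $\Lambda=V^*(\cdot)V$.
If $z\in\Zc(N)$ is positive and $\Lambda(z)=0$, then $zV=0$, and $z=0$ by minimality. This proves existence.

(a) By separate weak$^*$ continuity of the product, $\tg$ is a Lie algebra and the three inclusions hold.
A self-adjoint contraction in the range of $\sigma$ lifts to a self-adjoint contraction, so it is the real part of an element
of $\tg$ of norm at most $C$. Kaplansky's density theorem and weak$^*$ compactness extend this to all self-adjoint contractions of $N$.

(b) The map $\Lambda$ is a projection of norm one onto $M$, hence an $M$-bimodule map. This gives the first inclusion.
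The others follow from normality, since $\Alg\tg$ lies in the weak$^*$ closure of $\sigma(\ell^\infty(\Alg\sg))$.

(c) Let $e\in M$ be a projection with central support $c(e)$ in $M$. For positive $z\in\Zc(N)$ we have
\begin{equation}\label{support}
\Lambda(ze)=0\ \Longrightarrow\ \Lambda(z)c(e)=0\ \Longrightarrow\ \Lambda(zc(e))=0\ \Longrightarrow\ zc(e)=0.
\end{equation}
This proves the first assertion. The second holds because $\sigma(\ell^\infty(eMe))$ is weak$^*$ dense in $eNe$.

(d) The weak$^*$ closure of the image of the norm null sequences is an ideal of $N$ on which $\Lambda$ vanishes. Its unit is central, so it is zero.
Put $d_m=ma+m^{-1}b+(a+b)^\perp$. By Lemma~\ref{factor} there are unitaries $u_m$ with $k_m=d_mu_m\in\overline\G(\sg)$.
Let $u=\sigma((u_m))$. Then
$$
v=\sigma((k_m/m)),\qquad w=\sigma((k_m^{-1}/m)).
$$
Since $k_m$ normalizes $\sg$, the first two inclusions follow. The last two are dual to them.

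(e) The block diagonal compression is weak$^*$ continuous, and it maps $\sg$ onto $\sg\cap L$ by Lemma~\ref{invariant}(ii).
So $\sigma(\ell^\infty(L))$ and $\sigma(\ell^\infty(\sg\cap L))$ are weak$^*$ dense in $\widetilde L$ and $\tg\cap\widetilde L$.
By \eqref{support}, $\Lambda$ is faithful on $\Zc(\widetilde L)=\sum_j\Zc(N)e_j$.
\end{proof}

In finite dimensions, finitely many nonzero analytic functions on a connected group are simultaneously nonzero at some point.
We need a version of this fact for central supports.

\begin{lemma}\label{generic}
Let $(N,\tg)$ be a $C$-pair, and let $k,l$ run over $\G(\tg)$.
\begin{itemize}
\item[(i)] Let $z_0$ be a central projection such that all projections of $\Lat\tg$ under $z_0$ are central.
If $x,y\in Nz_0$ and $\theta$ belongs to $N$ or $N_*$, then
$$
\bigvee_{k,l}c(xk\theta ly)=c(x)c(\theta)c(y),\qquad\text{and in particular}\qquad\bigvee_kc(xky)=c(x)c(y).
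$$
\item[(ii)] Let each of $X_1(k,l),\dots,X_r(k,l)$ be a product of fixed elements of $N$, at most one fixed element of $N_*$,
and any number of factors $k^{\pm1}$, $l^{\pm1}$. If $\prod_i\bigvee_{k,l}c(X_i(k,l))\ne0$, then $\prod_ic(X_i(k,l))\ne0$ for some $k,l$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The join of the left supports of the elements $ly$ belongs to $\Lat\tg$ and lies under $z_0$. So it is central, and it equals $c(y)$.
If $p$ is the join of the right supports of the elements $xk$, then $z_0-p\in\Lat\tg$, and so $p=c(x)$.
Hence a central projection annihilates all the $xk\theta ly$ if and only if it annihilates $c(x)\theta c(y)$.

(ii) Choose successively pairs $(k_i,l_i)$ with $\prod_ic(X_i(k_i,l_i))\ne0$.
Write $k_i=\prod_j\exp(x_{ij})$ with $x_{ij}\in\tg$, and put
$k(s)=\prod_i\prod_j\exp(p_i(s)x_{ij})$ for $s\in\R$, where the $p_i$ are real polynomials with $p_i(i')=\delta_{ii'}$ for $1\le i,i'\le r$.
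Define $l(s)$ in the same way. Each $X_i(k(s),l(s))$ is then given by an everywhere convergent power series, and $(k(i),l(i))=(k_i,l_i)$.

Consider any such series $Y(s)=\sum_ds^dY_d$, and put $z_Y=\bigvee_dc(Y_d)$. Then $c(Y(s))\le z_Y$ for all $s$.
It suffices to prove that $c(Y(s))\to z_Y$ strongly as $s\to0$, $s\ne0$. Indeed, $\prod_ic(X_i(k(s),l(s)))$ then has a nonzero strong limit.

Let $z_d=c(Y_d)\prod_{j<d}c(Y_j)^\perp$, so that $\sum_dz_d=z_Y$. We have $s^{-d}z_dY(s)\to z_dY_d$ in norm.
Therefore every weak$^*$ cluster point $y$ of $c(Y(s))^\perp$ satisfies $yz_dY_d=0$.
Since $y$ is central and $z_d\le c(Y_d)$, we get $yz_d=0$ for all $d$. Thus $c(Y(s))\to z_Y$ in the weak$^*$ topology.
As these are projections, the convergence is strong.
\end{proof}

\section{Transitive Lie algebras in von Neumann algebras}\label{sect5}

The next proposition says that a transitive Lie algebra which misses a commutator acquires a noncentral invariant projection after enlargement.

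\begin{proposition}\label{key}
Let $(N,\tg)$ be an enlargement of a $C$-pair $(M,\sg)$, and let $z_0\in\Zc(M)$ be a projection.
If all projections of $\Lat\tg$ under $z_0$ are central in $N$, then $[Mz_0,Mz_0]\subseteq\sg$.
\end{proposition}

\begin{proof}
For a projection $z\in\Zc(M)$, the inclusion $[Mz,Mz]\subseteq\sg$ holds if and only if $z\varphi$ is a trace for every $\varphi\in\sg_\perp$.
So it is enough to show that each nonzero projection $z_1\le z_0$ of $\Zc(M)$ dominates a nonzero $z$ with this property.
We may assume that $Mz_1$ is of type I or has no type I summand. Note that $\varphi\circ\Lambda\in\tg_\perp$ for $\varphi\in\sg_\perp$.
Central supports are taken in $N$ throughout.

\smallskip
\emph{Case 1: $Mz_1$ has no type I summand.}

$1^\circ$ We first find a nonzero corner of $N$ inside $\tg$. Write $z_1=a_1+\dots+a_n$ with equivalent projections $a_j\in M$ and $n>\nu(C)$.
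Let $(v_j,w_j)=(a_ju_j,u_j^*a_{j+1})$ be attached to $(a_j,a_{j+1})$, and put $f_1=a_1$.
Suppose that $j<n$ and that a nonzero projection $f_j\le a_j$ of $N$ has been defined. If $f_jv_j\psi w_j\ne0$ for some $\psi\in\tg_\perp$, put
$$
\varphi_j=v_j\psi w_j\in\tg_\perp\cap a_jN_*a_{j+1},\qquad f_{j+1}=r(f_j\varphi_j)\ne0 .
$$
By Proposition~\ref{chain} for $(N,\tg)$, this process stops at some $j<n$. For that $j$ we have $f_jv_j\tg_\perp w_j=\{0\}$,
which means that $w_jNf_jv_j\subseteq\tg$. Thus the projections $p=u_j^*a_{j+1}u_j$ and $p'=u_j^*f_ju_j$ of $Nz_1$ satisfy
\begin{equation}\label{corner}
pNp'\subseteq\tg,\qquad \zeta:=c(p)c(p')=c(f_j)\ne0 .
\end{equation}

$2^\circ$ Let $b_1,b_2,b_3$ be mutually orthogonal projections in $Mz_1$, and let $\psi\in\tg_\perp$. We claim that
\begin{equation}\label{three}
\zeta\,c(b_2)\,b_3\psi b_1=0 .
\end{equation}
Let $(v,w)$ be attached to $(b_1,b_2)$, and $(v',w')$ to $(b_2,b_3)$. For $k,l\in\G(\tg)$ and $m,m'\in N$, we get from \eqref{corner} that
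$$
x=vk\,(pmp')\,k^{-1}w\in\tg\cap b_1Nb_2,\qquad y=v'l\,(pm'p')\,l^{-1}w'\in\tg\cap b_2Nb_3 .
$$
Since $yx=0$, we have $xy=[x,y]\in\tg$. Replacing $m$ by $\ie m$ shows that $\ie xy\in\tg$ too, and so $\psi(xy)=0$. Put
$$
\Psi(k,l)=p'l^{-1}(w'\psi v)kp\in N_*,\qquad X(k,l)=p'k^{-1}(wv')lp\in N .
$$
The equality $\psi(xy)=0$ says that $\Psi(k,l)$ vanishes at $mX(k,l)m'$. As $m$ and $m'$ are arbitrary,
$c(\Psi(k,l))\,c(X(k,l))=0$ for all $k,l$. On the other hand, $w'\psi v$ and $wv'$ differ from $b_3\psi b_1$ and $b_2$ only by unitary factors.
So Lemma~\ref{generic}(i) gives
$$
\bigvee_{k,l}c(\Psi(k,l))=\zeta\,c(b_3\psi b_1),\qquad\bigvee_{k,l}c(X(k,l))=\zeta\,c(b_2).
$$
Now \eqref{three} follows from Lemma~\ref{generic}(ii).

$3^\circ$ Let $e\in Mz_1$ be a projection, and write $e=b+b'$ with $b$ and $b'$ equivalent in $M$.
Apply \eqref{three} to $(b,b',z_1-e)$ and to $(b',b,z_1-e)$. Since $c(b)=c(b')$, we get $\zeta(z_1-e)\psi e=0$.
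Exchanging $e$ and $z_1-e$, we conclude that $\zeta\psi$ commutes with every projection of $Mz_1$.
Take $\psi=\varphi\circ\Lambda$ with $\varphi\in\sg_\perp$, and restrict to $M$. It follows that $\Lambda(\zeta)\varphi$ is a trace.
Here $\Lambda(\zeta)$ is a nonzero positive element of $\Zc(M)z_1$ which does not depend on $\varphi$.
Any nonzero spectral projection $z\in\Zc(M)$ of $\Lambda(\zeta)$ on which $\Lambda(\zeta)$ is invertible has the required property.

\smallskip
\emph{Case 2: $Mz_1$ is of type I.}
We show that $z=z_1$ works. Suppose that $z_1\varphi$ is not a trace for some $\varphi\in\sg_\perp$.
Then $z_1\varphi$ fails to commute with some projection. Every projection of $Mz_1$ is a sum of abelian ones,
so $b\varphi a\ne0$ for some orthogonal abelian projections $a,b\in Mz_1$.
After multiplying both by $c(a)c(b)$, we may assume that they are equivalent. Choose matrix units $e_{ij}$ with $e_{11}=a$ and $e_{22}=b$.
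Let $(v,w)$ be attached to $(a,b)$, and $(v',w')$ to $(b,a)$.

$1^\circ$ We construct
\begin{equation}\label{opposite}
\psi\in\tg_\perp\cap aN_*b\quad\text{and}\quad y\in\tg\cap bNa\quad\text{with}\quad c(\psi)c(y)\ne0 .
\end{equation}
The functional $\psi_0=w(\varphi\circ\Lambda)v\in\tg_\perp$ is nonzero, and $c(\psi_0)\le c(a)$.
Choose $x\in\tg$ with $x+x^*=e_{12}+e_{21}$. Then $c(\psi_0)bxa\ne0$ or $c(\psi_0)axb\ne0$.
Accordingly let $y_0=wxv$ or $y_0=w'xv'$. Then $y_0\in\tg$ and $c(\psi_0)c(y_0)\ne0$.
Moreover $\psi_0=p\psi_0p'$ and $y_0=qy_0q'$, where each of $p,p',q,q'$ is unitarily equivalent to $a$ or $b$.
These four projections are abelian in $N$ and have central support $c(a)$.

For $k\in\G(\tg)$ put $\psi=vk\psi_0k^{-1}w\in\tg_\perp\cap aN_*b$ and $y=v'ky_0k^{-1}w'\in\tg\cap bNa$.
If $h\in Np$, then $|h|$ is a central multiple of $p$, and so $c(h\theta)=c(h)c(\theta)$ whenever $\theta=p\theta$.
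The same applies to the other three projections. Hence
$$
c(\psi)c(y)=c(vkp)\,c(p'k^{-1}w)\,c(v'kq)\,c(q'k^{-1}w')\,c(\psi_0)\,c(y_0).
$$
By Lemma~\ref{generic}(i), the join over $k$ of each of the first four factors is $c(a)$.
By Lemma~\ref{generic}(ii), \eqref{opposite} holds for some $k$.

$2^\circ$ For $x\in N$ write $axb=x_{12}e_{12}$ and $bxa=x_{21}e_{21}$ with $x_{12},x_{21}\in\Zc(N)c(a)$.
Then $y=\eta e_{21}$ with $\eta$ central, and $\psi(x)=\mu(x_{21})$, where $\mu(d)=\psi(de_{21})$.
By Lemma~\ref{annih}(ii), $d\psi\in\tg_\perp$ for $d\in\Zc(N)_\sa$. Evaluating at $y$, we get
\begin{equation}\label{imaginary}
\Re\mu(d\eta)=0\qquad(d\in\Zc(N)_\sa).
\end{equation}
Also $y\psi y=-\frac12[y,[y,\psi]]\in\tg_\perp$. So $\tg_\perp$ contains $\theta=\eta^*\eta\,\psi-y\psi y$, and
$$
\theta(x)=\mu\bigl(\eta\,(\eta^*x_{21}-\eta x_{12})\bigr).
$$
If $x$ is self-adjoint, then $\eta^*x_{21}-\eta x_{12}$ is skew-adjoint, and $\theta(x)$ is real by \eqref{imaginary}.
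Thus $\theta$ is Hermitian, and $\theta=0$ by Lemma~\ref{annih}(i). But then $\eta^*\eta\,\psi=a\theta b=0$, which contradicts \eqref{opposite}.
\end{proof}

It remains to bring the invariant projections back from the enlargement. This is possible because flags can be refined only boundedly many times.

\begin{proposition}\label{burnside}
Let $(M,\sg)$ be a $C$-pair. If all projections of $\Lat\sg$ are central, then $[M,M]\subseteq\sg$.
\end{proposition}

\begin{proof}
Let $z_0\in\Zc(M)$ be a nonzero projection. As before, it suffices to find a nonzero central projection $z'\le z_0$ with $[Mz',Mz']\subseteq\sg$.

$1^\circ$ Consider all pairs $(N,\tg)$ obtained from $(M,\sg)$ by finitely many successive enlargements, and all flags $F$ in $\Lat\tg$
which are strict over some nonzero projection $z\le z_0$ of $\Zc(N)$.
The constant $C$ never changes, so by Corollary~\ref{flags}(i) we can choose these data with the length $n$ of $F$ as large as possible.
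Let $L=L_F$ and $Q=Q_F$, formed in $N$.

Take one more enlargement of $(N,\tg)$. The flag $F$ is still strict over $z$ there, by Lemma~\ref{enlarge}(c).
By Corollary~\ref{flags}(ii) and the choice of $n$, it is also maximal over $z$ there.
Corollary~\ref{flags}(iii) and Lemma~\ref{enlarge}(e) now show that Proposition~\ref{key} applies to $(L,\tg\cap L)$ and $z$.
So $[Lz,Lz]\subseteq\tg$, and Lemma~\ref{invariant}(iii) gives
\begin{equation}\label{upstairs}
[Qz,Qz]\subseteq\tg,\qquad Qz\subseteq\Alg\tg .
\end{equation}

$2^\circ$ Let $\Lambda\colon N\to M$ be the composite of the expectations. It is faithful on $\Zc(N)$, and the inclusions in
Lemma~\ref{enlarge}(a),(b) remain valid. For $0\le j\le n$ put $d_j=\Lambda(zF_j^\perp)$, and let $p_j$ be the kernel projection of $d_j$ in $M$.
Then $p_0\le\dots\le p_n=\1$, and $d_0=\Lambda(z)$ is a nonzero element of $\Zc(M)z_0$.

For $x\in\sg$ we have $F_j^\perp x=F_j^\perp xF_j^\perp$, so $x^*F_j^\perp x\le\|x\|^2F_j^\perp$ and $x^*d_jx\le\|x\|^2d_j$.
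Hence $d_jxp_j=0$. Thus $p_j\in\Lat\sg$, and $p_j$ is central by hypothesis.
The projection $zp_jF_j^\perp$ is annihilated by $\Lambda$, so $\Lambda$ vanishes on $zp_jF_j^\perp N$ by the Schwarz inequality.
For $m\in M$ and $1\le j\le n$ it follows that
$$
p_jm\,d_{j-1}=\Lambda(zp_jmF_{j-1}^\perp)=\Lambda(zp_jF_jmF_{j-1}^\perp)\in\Lambda(Qz)\subseteq\Alg\sg .
$$
Taking weak$^*$ closures, we get $M(p_j-p_{j-1})\subseteq\Alg\sg$. Therefore $Mp_0^\perp\subseteq\Alg\sg$.

$3^\circ$ If $x$ and $y$ belong to the unital complex algebra generated by $\sg$, then they belong to $Q$, and $z[x,y]\in\tg$ by \eqref{upstairs}.
Applying $\Lambda$ gives $d_0[x,y]\in\sg$. By separate weak$^*$ continuity this holds for all $x,y\in\Alg\sg$, and hence for all $x,y\in Mp_0^\perp$.
So we may take for $z'$ any nonzero spectral projection of $d_0$ on which $d_0$ is invertible.
\end{proof}

\begin{theorem}\label{mainW}
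Let $\sg$ be a weak$^*$ closed $C$-transitive real Lie subalgebra of a von Neumann algebra $M$.
Then there is a flag $F$ in $M$, of length at most $\exp(1+\pi C)$, such that
$$
[Q_F,Q_F]\subseteq\sg\subseteq Q_F=\Alg\sg .
$$
\end{theorem}

\begin{proof}
Take $F$ from Corollary~\ref{flags}(iv). By Corollary~\ref{flags}(iii), Proposition~\ref{burnside} applies to the $C$-pair $(L_F,\sg\cap L_F)$.
So $[L_F,L_F]\subseteq\sg$, and Lemma~\ref{invariant}(iii) completes the proof.
\end{proof}

\begin{remark}
The exponential dependence on $C$ cannot be avoided, since the upper triangular $n\times n$ matrices are $C$-transitive with $C=O(\log n)$.
\end{remark}

\section{Homogeneous complex manifolds}\label{sect6}

In this section $A$ is an arbitrary unital $C^*$-algebra. We write $X^-$ for the norm closure of a real or complex subspace $X$ of $A$,
and $\overline X$ for its weak$^*$ closure in $A^{**}$. By the Hahn-Banach theorem, $A\cap\overline X=X^-$.
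We also use the following fact, obtained by applying \cite[Theorem~IV.4.8]{Ka76} twice.
If $X$ and $Y$ are closed subspaces and $\overline X+\overline Y$ is norm closed, then $X+Y$ is closed and
$\overline{X\cap Y}=\overline X\cap\overline Y$.

\begin{definition}
A closed subspace $\qg$ of $A$ is a \emph{parabolic subalgebra} if $\overline\qg=Q_F$ for some flag $F$ in $A^{**}$.
Then $\qg=A\cap Q_F$ is a unital associative subalgebra. The $C^*$-algebra $D=\qg\cap\qg^*$ is its \emph{Levi subalgebra}.
\end{definition}

\begin{lemma}\label{parabolic}
In this setting $\qg+\qg^*=A$ and $\overline D=L_F$, and
$$
\qg=D+[\qg,\qg]^-,\qquad D\cap[\qg,\qg]^-=[D,D]^- .
$$
Every unitary of $A$ which normalizes $\qg$ belongs to $D$.
\end{lemma}

\begin{proof}
The first two equalities follow from $Q_F+Q_F^*=A^{**}$ and the fact just recalled.
By separate continuity, $\overline{[\qg,\qg]}$ is the weak$^*$ closure of $[Q_F,Q_F]=[L_F,L_F]\oplus R_F$, so it equals $\overline{[D,D]}\oplus R_F$.
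Its sum with $L_F$ is $Q_F$, and the same fact gives the displayed equalities.

A unitary $u$ which normalizes $\qg$ normalizes the Jacobson radical $R_F$ of $Q_F$. So it commutes with the left supports of the powers of $R_F$.
Split $\1$ into finitely many central projections of $A^{**}$, on each of which every block either vanishes or has full central support.
On each piece those left supports run through all the proper terms of $F$. Hence $u\in A\cap L_F=D$.
\end{proof}

\begin{theorem}\label{mainC}
A closed real subspace $\sg$ of $A$ is a transitive Lie subalgebra if and only if there is a parabolic subalgebra $\qg$, with Levi subalgebra $D$, such that
$$
[\qg,\qg]\subseteq\sg\subseteq\qg\qquad\text{and}\qquad\Re(\sg\cap D)=D_\sa .
$$
In this case $\qg$ is unique: it is the closed unital complex algebra generated by $\sg$.
If $\sg$ is $C$-transitive, the flag of $\qg$ can be taken of length at most $\exp(1+\pi C)$.
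\end{theorem}

\begin{proof}
Let $\sg$ be $C$-transitive, and let $\qg$ be the closed unital complex algebra it generates.
By Kaplansky's density theorem $(A^{**},\overline\sg)$ is a $C$-pair, and $\overline\qg=\Alg\overline\sg$.
Theorem~\ref{mainW} shows that $\qg$ is parabolic, with the stated bound, and that $[\qg,\qg]\subseteq A\cap\overline\sg=\sg$.
If $x\in\sg$ and $\Re x\in D$, then $x\in\qg\cap\qg^*$. Hence $\Re(\sg\cap D)=D_\sa$.

Conversely, the two conditions imply that $\sg$ is a Lie algebra, and that $\Re\sg=\Re\qg=A_\sa$ by Lemma~\ref{parabolic}.
Lemma~\ref{invariant}(iii) then gives $\overline\qg=\Alg\overline\sg$, which proves uniqueness.
\end{proof}

Now let $H$ be a Banach-Lie subgroup of $\U_A$, with Lie algebra $\hg$. As usual $\hg$ is required to be complemented, so that $\U_A/H$ is a manifold.
An \emph{invariant complex structure} on $\U_A/H$ is a compatible structure of complex Banach manifold for which $\U_A$ acts by holomorphic maps.
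By \cite[Theorem~15]{Be05}, these structures correspond bijectively to the closed complex Lie subalgebras $\pg$ of $A$ with
\begin{equation}\label{polar}
\pg+\pg^*=A,\qquad\pg\cap\pg^*=\hg_\C:=\hg+\ie\hg,\qquad u\pg u^*=\pg\quad(u\in H).
\end{equation}
We normalize the correspondence by requiring that the bijection $\ug_A/\hg\to A/\pg$ be complex linear.
For a flag $F$ in a von Neumann algebra, the choice $\pg=Q_F$ gives the usual complex structure on the \emph{flag manifold} of $F$, which is its unitary orbit; see \cite{MS98}.
A complex structure on a real Banach space means a bounded operator whose square is minus the identity.

\begin{theorem}\label{wang}
The invariant complex structures on $\U_A/H$ correspond bijectively to the pairs $(\qg,J)$, where
\begin{itemize}
\item[(a)] $\qg$ is a parabolic subalgebra of $A$ whose Levi subalgebra $D$ satisfies $H\subseteq\U_D$ and $[D,D]\subseteq\hg_\C$;
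\item[(b)] $J$ is a complex structure on the real Banach space $\ug_D/\hg$.
\end{itemize}
If $\overline\qg=Q_F$, then $uH\mapsto uFu^*$ is an equivariant holomorphic map from $\U_A/H$ into the flag manifold of $F$ in $A^{**}$.
Its image is a single $\G_A$-orbit. Its fibers are the translates of $\U_D/H$, and the component of the base point in $\U_D/H$ is an abelian Banach-Lie group.
\end{theorem}

\begin{proof}
Let $\pg$ satisfy \eqref{polar}. It is transitive, so Theorem~\ref{mainC} provides $\qg$ and $D$.
The self-adjoint space $[D,D]$ lies in $\pg$, hence in $\hg_\C$. The group $H$ normalizes the algebra $\qg$ generated by $\pg$, so $H\subseteq\U_D$ by Lemma~\ref{parabolic}.
The closed complex subspace $\vg=\pg\cap D$ satisfies
\begin{equation}\label{fiber}
\vg+\vg^*=D,\qquad\vg\cap\vg^*=\hg_\C .
\end{equation}
Closed complex subspaces with these properties correspond bijectively to complex structures on $\ug_D/\hg$, by means of the bijection $\ug_D/\hg\to D/\vg$.
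By Lemma~\ref{parabolic}, $\pg=\vg+[\qg,\qg]^-$.

Conversely, take $\qg$ as in (a) and $\vg$ as in \eqref{fiber}, and put $\pg=\vg+[\qg,\qg]^-$.
This is the preimage of $\vg/[D,D]^-$ under the map $\qg\to\qg/[\qg,\qg]^-\simeq D/[D,D]^-$.
So it is a closed Lie algebra with $\pg\cap D=\vg$, and the first two conditions in \eqref{polar} follow.
The third holds because $uxu^*-x=[ux,u^*]\in[\qg,\qg]$ for $u\in\U_D$ and $x\in\qg$.
The two constructions are mutually inverse, by the uniqueness in Theorem~\ref{mainC}.

The map $uH\mapsto uFu^*$ is smooth and equivariant. Its differential at the base point is the complex linear map $A/\pg\to A^{**}/Q_F$, so it is holomorphic.
Invertible elements act on flags through their action on range spaces, and $\overline\G(\pg)$ fixes $F$.
So the $\G_A$-orbit and the $\U_A$-orbit of $F$ coincide, by Lemma~\ref{factor}. The stabilizer of $F$ in $\U_A$ is $\U_D$.
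Finally, $\hg$ is an ideal of $\ug_D$ with abelian quotient. So the quotient of the identity component $\U_D^0$ by the identity component of $H$ is an abelian
Banach-Lie group, and hence so is $\U_D^0/(H\cap\U_D^0)$.
\end{proof}

We turn to the homogeneous spaces of \cite{BR07} and \cite{BG08}. For these the answer can be stated without the bidual.

\begin{definition}
A \emph{triangular decomposition} of $A$ is a direct sum decomposition $A=\nng^*\oplus D\oplus\nng$, where $D$ is a $C^*$-subalgebra containing $\1$,
and $\nng$ is a closed nilpotent associative subalgebra with $D\nng D\subseteq\nng$.
\end{definition}

\begin{lemma}\label{triangular}
For such a decomposition, $D\oplus\nng$ is a parabolic subalgebra with Levi subalgebra $D$, and it determines $\nng$.
If $A$ is simple or a von Neumann algebra, there are projections $e_1,\dots,e_n\in A$ with sum $\1$ such that
$$
D=\sum_je_jAe_j,\qquad\nng=\sum_{i<j}e_iAe_j .
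$$
\end{lemma}

\begin{proof}
Let $M$ be a von Neumann algebra containing $A$ as a weak$^*$ dense subalgebra. Let $n$ be minimal with $\nng^n=\{0\}$.
Let $F_n=\1$, and for $j<n$ let $F_j$ be the join of the left supports in $M$ of the elements of $\nng^{n-j}$.
Then $\nng\subseteq R_F$ and $D\subseteq L_F$. The projections of $M=R_F^*\oplus L_F\oplus R_F$ onto its summands are weak$^*$ continuous.
Hence $\nng=A\cap R_F$ and $D=A\cap L_F$, and these are weak$^*$ dense in $R_F$ and $L_F$.
Taking $M=A^{**}$ proves the first assertion, since $R_F$ is the radical of $Q_F$. Taking $M=A$ settles the case of a von Neumann algebra.

Let $A$ be simple and $M=A^{**}$. A nonzero element of $\nng^{n-1}$ has central support $\1$, so every block of $F$ has central support $\1$.
Hence for $0<j<n$ the right support of $\nng^j$, which is that of $R_F^j$, equals $F_j^\perp$.
So both $F_j$ and $F_j^\perp$ are open projections, that is, suprema of increasing nets of positive elements of $A$.
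The sum of the two nets increases to $\1$, and it converges in norm by Dini's theorem on the state space. Therefore $F_j\in A$.
\end{proof}

\begin{theorem}\label{expect}
Let $\1\in B\subseteq A$ be $C^*$-algebras with a conditional expectation $E\colon A\to B$.
The invariant complex structures on $\U_A/\U_B$ correspond bijectively to the pairs formed by a triangular decomposition $A=\nng^*\oplus D\oplus\nng$ with
$$
[D,D]\subseteq B\subseteq D
$$
and a complex structure on the real Banach space $\ug_D/\ug_B$. If $D$ has no one-dimensional representation, then necessarily $B=D$.
\end{theorem}

\begin{proof}
Let $\qg$ be parabolic, with $\overline\qg=Q_F$ and $[D,D]\subseteq B\subseteq D$. Put $\nng=A\cap R_F$.
By Theorem~\ref{wang} and Lemma~\ref{triangular}, the first assertion follows once we show that $\qg=D\oplus\nng$.

Let $p\in\Zc(L_F)$ be the projection such that $L_Fp^\perp$ is the largest abelian summand of $L_F$.
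There is a projection $e\in L_Fp$ such that $e$ and $p-e$ both have central support $p$ in $L_F$.
The space $eL_F(p-e)$ consists of commutators and generates $L_Fp$ as a von Neumann algebra. Hence $L_Fp\subseteq\overline B$.
If $D$ has no one-dimensional representation, then $p=\1$, and so $B=D$.

Extend $E$ to a normal expectation of $A^{**}$ onto $\overline B$. For $x\in L_F$ we have $pE(x)=E(px)=px$.
For $x\in R_F$ we have $pe_jE(x)=E(pe_jxpe_j)=0$ for all $j$. Thus $E(R_F)\subseteq L_Fp^\perp$, and
$$
x-E(x)\in R_F+L_Fp^\perp\qquad(x\in Q_F).
$$
Since $L_Fp^\perp$ is central in $L_F$, we get $[d,x-E(x)]\in\nng$ for $d\in D$ and $x\in\qg$.
By separate weak$^*$ continuity, $\overline\nng$ contains $[d,x-E(x)]=[d,x]$ for all $d\in L_F$ and $x\in R_F$.
These elements span $R_F$. So the closed subspace $D\oplus\nng$ is weak$^*$ dense in $Q_F$, and it equals $\qg$.
\end{proof}

\begin{corollary}\label{simple}
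Assume in addition that $A$ is simple and infinite-dimensional, or that it is a von Neumann algebra with no type I summand.
Then $\U_A/\U_B$ has an invariant complex structure if and only if
$$
B=e_1Ae_1+\dots+e_nAe_n
$$
for some nonzero projections $e_1,\dots,e_n\in A$ with sum $\1$. Every such structure is that of a flag manifold of $A$.
If $A$ is simple, there are exactly $n!$ of them, one for each ordering of the $e_j$.
\end{corollary}

\begin{proof}
A nonzero corner of $A$ is simple and infinite-dimensional in the first case, and contains a unital copy of $M_2(\C)$ in the second.
So it has no one-dimensional representation. Now apply Lemma~\ref{triangular} and Theorem~\ref{expect}.
If $A$ is simple, the $e_j$ are the minimal central projections of $B$, so $B$ determines them up to order.
\end{proof}

We can now deal with the vector bundles of \cite{BR07} and \cite{BG08}. Let $\Phi\colon A\to\Bc(\Hc_0)$ be a unital completely positive map with $\Phi\circ E=\Phi$.
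Let $\pi_A$ be its minimal Stinespring representation on $\Hc_A\supseteq\Hc_0$, and let $P$ be the projection onto the closed span $\Hc_B$ of $\pi_A(B)\Hc_0$.
The restriction of $\pi_A$ to $\U_A$ is realized on the sections
$$
\gamma(h)(u\U_B)=[(u,P\pi_A(u^{-1})h)]\qquad(h\in\Hc_A)
$$
of the vector bundle $\Vc=\U_A\times_{\U_B}\Hc_B$. We call this realization \emph{holomorphic} if $\Vc$ has a compatible structure of holomorphic vector bundle
for which all the $\gamma(h)$ are holomorphic.

\begin{theorem}\label{sections}
Give $\U_A/\U_B$ one of the complex structures of Theorem~\ref{expect}, with associated Lie algebra $\pg$.
\begin{itemize}
\item[(a)] The realization is holomorphic if and only if $\pi_A(\pg^*)\Hc_B\subseteq\Hc_B$.
\item[(b)] If $B=D$, this condition is equivalent to $\Phi(xx^*)=0$ for all $x\in\nng$.
\item[(c)] If $A$ is simple and infinite-dimensional, and the structure is given by the ordered family of nonzero projections $e_1,\dots,e_n$,
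it is equivalent to $\Phi(e_n)=\1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Evaluation of the sections is a surjective bundle map from the trivial bundle with fiber $\Hc_A$ onto $\Vc$.
Its kernel at $u\U_B$ is $\kappa(u\U_B)=\pi_A(u)\Hc_B^\perp$. If the realization is holomorphic, this bundle map is holomorphic, because strongly holomorphic
operator functions are holomorphic. So $\kappa$ is a holomorphic map into the Grassmannian of $\Hc_A$.
Conversely, if $\kappa$ is holomorphic, the quotient structure on $\Vc$ makes the realization holomorphic.

The map $\kappa$ is equivariant. Its differential at the base point is induced by the restriction to $\ug_A$ of the complex linear map $x\mapsto P\pi_A(x)P^\perp$.
This differential is complex linear on $\ug_A/\ug_B\simeq A/\pg$ exactly when the latter map vanishes on $\pg$. Taking adjoints gives (a).

(b) Here $\pg=B\oplus\nng$. The blocks of the flag are central in $\overline B=L_F$, so $E$ vanishes on $\nng^*$.
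From $\Phi\circ E=\Phi$ we get $P\pi_A(x)P=\pi_A(E(x))P$ for $x\in A$. So the condition in (a) says that $\pi_A(\nng^*)\Hc_B=\{0\}$.
Since $\nng^*B=\nng^*$, this is equivalent to $\pi_A(\nng^*)\Hc_0=\{0\}$, which is the stated condition.

(c) For $x\in\nng$ we have $xx^*\le\|x\|^2e_n^\perp$. Conversely, by simplicity, $e_n^\perp$ is a finite sum of elements $xx^*$ with $x\in e_n^\perp Ae_n\subseteq\nng$.
\end{proof}

\section{Further consequences and examples}\label{sect7}

\medskip
1) {\bf Samelson structures and Iwasawa decompositions}

Recall that $A$ is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded by an integer.

\begin{corollary}\label{samelson}
If $A$ has a $C$-transitive Lie subalgebra $\sg$ with $\sg\cap\ug_A$ abelian, then its irreducible representations have dimension at most $\exp(1+\pi C)$.
Hence, if $A$ is not subhomogeneous, the following assertions hold.
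\begin{itemize}
\item[(a)] The group $\U_A$ has no left invariant complex structure. More generally, $\U_A/H$ has no invariant complex structure when $H$ is abelian.
\item[(b)] There is no closed real Lie subalgebra $\sg$ with $A=\ug_A\oplus\sg$.
\end{itemize}
\end{corollary}

\begin{proof}
In the notation of Theorem~\ref{mainC}, the space $[D,D]$ is spanned by its skew-adjoint elements, and these lie in $\sg\cap\ug_A$.
So any two commutators in $L_F$ commute. Then $L_F$ contains no copy of $M_2(\C)$, and it is abelian.
The normal extension of an irreducible representation of $A$ therefore sends each block of $F$ to a projection of rank at most one.
\end{proof}

This applies to $\Bc(\Hc)$ for infinite-dimensional $\Hc$, to all infinite-dimensional factors, and to all simple infinite-dimensional unital $C^*$-algebras.
So the failure of the standard Iwasawa decomposition of $\Bc(\ell^2)$, found in \cite[Proposition~1.1]{Be09}, cannot be repaired by another choice of
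complementary subalgebra.

\medskip
2) {\bf A noncommutative Hoffman-Wermer theorem}

Theorems \ref{mainW} and \ref{mainC} contain the following statement. It removes the assumption of subdiagonality from the characterization of finite nests in \cite{Ji26}.

\begin{corollary}
A weak$^*$ closed unital subalgebra $\Ag$ of a von Neumann algebra $M$ satisfies $\Ag+\Ag^*=M$ if and only if $\Ag=Q_F$ for a finite flag $F$ in $M$.
A closed unital subalgebra $\Ag$ of a unital $C^*$-algebra $A$ satisfies $\Ag+\Ag^*=A$ if and only if it is parabolic. \qed
\end{corollary}

\medskip
3) {\bf Cuntz algebras and orbits of representations}

We apply the classification to two families of homogeneous spaces from the last section of \cite{BG08}.

\begin{example}
Let $\Fc_N$ be the fixed point algebra of the gauge action on the Cuntz algebra $\Oc_N$, $2\le N\le\infty$.
It is an AF algebra, whereas $\Oc_N$ is simple and purely infinite \cite{Cu77}. So $\Fc_N$ is not a sum of corners of $\Oc_N$.
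By Corollary~\ref{simple}, $\U_{\Oc_N}/\U_{\Fc_N}$ has no invariant complex structure.
\end{example}

\begin{example}
Let $\rho$ be a nondegenerate $*$-representation of a nuclear $C^*$-algebra on $\Hc$. Its unitary orbit is $\U_A/\U_B$, where $A=\Bc(\Hc)$ and
the commutant $B$ of $\rho$ is the range of a conditional expectation. Suppose that this orbit has an invariant complex structure.
By Theorem~\ref{expect} and Lemma~\ref{triangular}, $\Hc=\Hc_1\oplus\dots\oplus\Hc_n$, and $B$ contains $\Bc(\Hc_j)$ whenever $\dim\Hc_j\ge2$.
Hence $B'$ is finite-dimensional, and $\rho$ has finite-dimensional range.
\end{example}

\medskip
4) {\bf The abelian fiber and the bidual}

Neither of these can be removed from Theorem~\ref{wang}.

\begin{example}
Let $A=\Bc(\Hc_1)\oplus\Bc(\Hc_2)$, and let $H$ be the stabilizer of a pair of unit vectors $\xi_j\in\Hc_j$.
Take for $\qg$ the stabilizer of the two lines $\C\xi_j$. Then $\ug_D/\hg=\R^2$, and Theorem~\ref{wang} gives the complex structures of
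Calabi-Eckmann type on the product of the two unit spheres.
\end{example}

\begin{example}
Let $A$ be simple and infinite-dimensional, acting irreducibly on $\Hc$, and let $\xi\in\Hc$ be a unit vector. Put $\qg=\{x\in A\mid x\xi\in\C\xi\}$.
For $h\in A_\sa$, Kadison's transitivity theorem gives $h'\in A_\sa$ with $h'\xi=\ie(h\xi-(h\xi\mid\xi)\xi)$. Then $h+\ie h'\in\qg$, so $\qg$ is parabolic.
Its Levi subalgebra has a one-dimensional representation, so it is not a sum of corners of $A$.
Thus, in the absence of a conditional expectation, the flag need not lie in $A$, even when $A$ is simple.
\end{example}

\end{document}
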